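\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem*}{Main Theorem}

\newcommand{\ETR}{\ensuremath{\mathrm{ETR}}}
\newcommand{\GBC}{\ensuremath{\mathrm{GBC}}}
\newcommand{\Ord}{\mathrm{Ord}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\of}{\subseteq}
\newcommand{\forces}{\Vdash}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\set}[1]{\{\,#1\,\}}
\newcommand{\seq}[1]{\langle #1\rangle}

\title[Indestructible elementary transfinite recursion]{Elementary transfinite recursion is indestructible exactly when open class determinacy holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The principle of elementary transfinite recursion \ETR\ is preserved by set forcing, but it can be destroyed by class forcing that adds no sets. Indeed, \ETR\ holds in every pre-tame class forcing extension if and only if open class determinacy holds in the ground model. Likewise, set forcing adds no new class well-order types if and only if \ETR\ holds, and pre-tame class forcing adds none if and only if open class determinacy holds. Along the way, we prove that \ETR\ is equivalent to the comparability of class well-orders. These results answer questions of Hamkins and Woodin.
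\end{abstract}

\maketitle

\section{Introduction}

Between G\"odel-Bernays set theory \GBC\ and Kelley-Morse set theory lie two principles whose analogues coincide in second-order arithmetic. The weaker is \emph{elementary transfinite recursion} \ETR, which allows first-order recursive definitions of classes along any class well-order \cite{Fuj}. Gitman and Hamkins \cite{GH} showed that it is equivalent over \GBC\ to the determinacy of clopen class games. The stronger is \emph{open class determinacy}, the determinacy of all open class games. Hachtman \cite{Hac} separated the two principles, and Sato \cite{Sat20} separated them in consistency strength. In this article, we show that the difference between them can be described exactly in terms of forcing.

Say that a forcing extension has a \emph{new order type} if it has a class well-order that is not isomorphic there to any class well-order of the ground model. Hamkins and Woodin \cite{HW} proved that pre-tame class forcing over a model of open class determinacy preserves that principle and adds no new order type. Assuming only \ETR, they obtained the corresponding conclusions for countably strategically closed forcing. They left the following questions open, even for the forcing to add a Cohen real. The questions go back to work of Gitman and Hamkins, and the first is also raised by Williams \cite[question~1.36]{Wil}.

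\begin{question}\label{Q.ETR}
Must a forcing extension of a model of \ETR\ satisfy \ETR?
\end{question}

\begin{question}\label{Q.types}
Can forcing add a new order type to a model of \GBC, or to a model of $\GBC+\ETR$?
\end{question}

We answer both questions, for set forcing and for class forcing. As in \cite{HW}, the base theory is $\GBC^-$, which omits the power set axiom.

\begin{maintheorem*}
Assume $\GBC^-$.
\begin{enumerate}
\item If \ETR\ holds, then set forcing preserves \ETR\ and adds no new order type, and so does all strategically proper pre-tame class forcing. If \ETR\ fails, then adding a Cohen real adds a new order type.
\item If \ETR\ holds and open class determinacy fails, then there is a class forcing notion that adds no sets, adds a class well-order longer than all those of the ground model, and destroys \ETR.
\item The following are equivalent: open class determinacy holds; \ETR\ holds in every pre-tame forcing extension; no pre-tame forcing adds a new order type.
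\item A given pre-tame forcing extension satisfies \ETR\ if and only if the ground model satisfies \ETR\ and the extension has no new order type.
\end{enumerate}
\end{maintheorem*}

The strategically proper forcing notions, defined in section~\ref{S.set}, include the $\Ord$-c.c.\ ones and the countably strategically closed ones, so statement~1 contains the Hamkins-Woodin theorem on \ETR. Statement~3 shows that the hypothesis of their theorem on order types cannot be weakened at all. To prove statement~1, we also show that the comparability of class well-orders implies \ETR, which answers the greater part of \cite[question~7]{HW}.

\section{Background on forcing and class well-orders}

The theory $\GBC^-$ includes the collection axiom and provides a class enumeration of the universe in order type $\Ord$, which we use to make all choices. A family of classes is \emph{coded} if its members are the sections of a single class. When discussing forcing extensions, we take the ground model to be a countable model of $\GBC^-$, not necessarily transitive, and we write $V$ for this model together with its classes. Generic filters meet all dense classes of $V$, and the classes of $V[G]$ are the values of the class names.

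A class forcing notion is \emph{pre-tame} if for every condition $p$ and every coded set-indexed family of dense classes $D_i$, there are $q\leq p$ and a sequence of sets $d_i\of D_i$, each predense below $q$. Such forcing preserves $\GBC^-$ and satisfies the forcing theorem for first-order formulas with class parameters, and it includes all set forcing and all $\Ord$-c.c.\ forcing (see \cite{HKS}). A forcing notion is \emph{${<}\Ord$-distributive} if every coded set-indexed family of open dense classes has dense intersection. Such forcing is pre-tame and adds no sets \cite[section~4]{GHK}, and so it also preserves \GBC.

A class relation $\lhd$ is \emph{well-founded} if it has no descending $\omega$-sequence, or equivalently, if every nonempty class has a $\lhd$-minimal element. This is a first-order property. A \emph{ranking} of $\lhd$ into a class well-order $\Gamma$ is a map $\pi$ such that $a\lhd b$ implies $\pi(a)<_\Gamma\pi(b)$. It is \emph{continuous} if each $\pi(b)$ is the least element of $\Gamma$ above all such $\pi(a)$. An \emph{embedding} of linear orders is a strictly increasing map. An embedding of a class well-order into itself moves no point down, and so no class well-order embeds in a proper initial segment of itself. The \emph{comparability principle} asserts that of any two class well-orders, one is isomorphic to an initial segment of the other.

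For a class well-order $\Gamma$, the principle $\ETR_\Gamma$ asserts that for every first-order formula $\varphi$ and class $Z$, there is a class $S\of\Gamma\times V$ whose sections obey $S_\gamma=\set{x\mid\varphi(x,S\restrict\gamma,Z)}$, where $S\restrict\gamma$ consists of the earlier sections. The principle \ETR\ asserts this for all $\Gamma$. We shall use the following results, which are respectively theorem~4, theorems~5 and~6, theorem~9, theorem~16 and corollary~13 of \cite{HW}. The fourth is due to Gitman and Hamkins.

\begin{theorem}[\cite{HW}]\label{T.HW}
Assume $\GBC^-$, and let $V[G]$ be a pre-tame forcing extension.
\begin{enumerate}
\item Every well-founded class relation has a ranking into some class well-order.
\item \ETR\ implies that every well-founded class relation has a continuous ranking, and this in turn implies the comparability principle.
\item The well-founded class relations of $V$ remain well-founded in $V[G]$.
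\item If $\ETR_\Gamma$ holds in $V$, then it holds in $V[G]$.
\item If open class determinacy holds in $V$, then $V[G]$ has no new order type.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{L.dichotomy}
Assume $\GBC^-+\ETR$, and let $\Lambda$ be a class well-order in a pre-tame extension $V[G]$. Then either $\Lambda$ is isomorphic to a class well-order of $V$, in which case $\ETR_\Lambda$ holds in $V[G]$, or else every class well-order of $V$ is isomorphic to a proper initial segment of $\Lambda$.
\end{lemma}

\begin{proof}
For each class well-order $\Gamma$ of $V$, we have $\ETR_\Gamma$ in $V[G]$ by theorem~\ref{T.HW}(4). We may therefore recursively send each $\gamma\in\Gamma$ to the least unused element of $\Lambda$, for as long as there is one. This maps either an initial segment of $\Gamma$ onto $\Lambda$, or $\Gamma$ onto a proper initial segment of $\Lambda$.
\end{proof}

In the second case, we say that $\Lambda$ is \emph{longer} than all class well-orders of $V$. Notice that by the lemma, pre-tame forcing that adds no new order type preserves \ETR.

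A \emph{kernel} of a relation $\lhd$ is a subclass $K$ of its field such that $x\in K$ just in case no $y\lhd x$ is in $K$. The next lemma is a form of the equivalence of \ETR\ with clopen determinacy \cite{GH}.

\begin{lemma}\label{L.kernel}
Assume $\GBC^-$. Then \ETR\ holds if and only if every well-founded class relation has a kernel.
\end{lemma}

\begin{proof}
Under \ETR, the kernel is defined by recursion along a ranking. Conversely, consider a recursion $S_\gamma=\set{x\mid\varphi(x,S\restrict\gamma,Z)}$ along $\Gamma$, and write $\varphi$ using only the connective ``neither $\psi$ nor $\chi$'' and the quantifier ``there is no $y$ such that $\psi$.'' We form a relation on the triples $(\gamma,\psi,a)$, where $\psi$ is a subformula of $\varphi$ and $a$ is an assignment to its variables, together with auxiliary nodes $(\gamma,x)$ and $*$. The node $*$ has no predecessors, and $(\gamma,x)$ has the sole predecessor $(\gamma,\varphi,x)$. The predecessors of a compound instance are its immediate subinstances with the same $\gamma$. An atomic instance asserting $(\delta,y)\in S\restrict\gamma$, where $\delta<_\Gamma\gamma$, has the sole predecessor $(\delta,y)$. Any other atomic instance has a truth value independent of $S$; it has no predecessor if true, and the predecessor $*$ if false.

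This relation is well-founded. Let $K$ be its kernel and $S=\set{(\gamma,x)\mid(\gamma,\varphi,x)\in K}$. By induction on $\psi$, we have $(\gamma,\psi,a)\in K$ just in case $\psi$ holds of $a$, $S\restrict\gamma$ and $Z$. So $S$ solves the recursion.
\end{proof}

\begin{corollary}\label{C.down}
Assume $\GBC^-$. If \ETR\ holds in a pre-tame extension $V[G]$, then it holds in $V$.
\end{corollary}

\begin{proof}
Let $\lhd$ be well-founded in $V$, and let $p\in G$ force that $\dot K$ is its kernel. By induction on $\lhd$ in $V$, the condition $p$ decides $\check x\in\dot K$ for every $x$ in the field. So $\set{x\mid p\forces\check x\in\dot K}$ is a kernel in $V$.
\end{proof}

\section{Preservation of \ETR\ by set forcing}\label{S.set}

By lemma~\ref{L.dichotomy}, we need not find a ground-model ranking of a new well-order $\Lambda$. It is enough to find one ground-model well-order that fails to embed in it.

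Let us begin with set forcing. Given a name $\dot\Lambda$ for a class well-order, put $(p,\dot b)\lhd(p,\dot a)$ when $p\forces\dot b<_{\dot\Lambda}\dot a$. Since the condition is held fixed, this relation is well-founded, and so it has a ranking $\pi$ into some $\Gamma$. Suppose that $p$ forced $\dot f$ to embed $\Gamma+1$ in $\dot\Lambda$. By mixing, we could choose set names $\dot a_\gamma$ with $p\forces\dot a_\gamma=\dot f(\check\gamma)$, and then $\gamma\mapsto\pi(p,\dot a_\gamma)$ would embed $\Gamma+1$ in $\Gamma$, which is impossible.

To combine this argument with that of \cite[theorem~10]{HW} for closed forcing, we use a class form of the familiar game characterization of properness (see \cite[chapter~31]{Jech}). Call $\P$ \emph{strategically proper} if there is a class $\Sigma$ of finite sequences $\seq{p,d_0,\ldots,d_{n-1}}$, where $p\in\P$ and each $d_i$ is a set of conditions, such that:
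\begin{enumerate}
\item[(i)] $\Sigma$ is closed under nonempty initial segments and contains $\seq{p}$ for every $p\in\P$;
\item[(ii)] if $s\in\Sigma$ begins with $p$ and the class $D$ is dense below $p$, then $s^\frown\seq{d}\in\Sigma$ for some set $d\of D$;
\item[(iii)] if $\seq{p,d_0,d_1,\ldots}$ is an infinite branch through $\Sigma$, then there is $q\leq p$ below which every $d_n$ is predense.
\end{enumerate}
Every $\Ord$-c.c.\ forcing notion, and in particular all set forcing, is strategically proper: allow the $d_i$ to be any sets predense below $p$, using maximal antichains for (ii) and $q=p$ for (iii). Suppose next that $\P$ is countably strategically closed, meaning that the second player has a strategy ensuring a lower bound in the game where two players alternately choose the terms of a descending $\omega$-sequence of conditions. Then $\P$ is strategically proper: take the $d_i$ to be the singletons of the first player's moves in a partial play below $p$ that follows the strategy.

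\begin{theorem}\label{T.proper}
Assume $\GBC^-$, and let $V[G]$ be an extension by strategically proper pre-tame forcing. Then for every class well-order $\Lambda$ of $V[G]$, some class well-order of $V$ does not embed in $\Lambda$. Consequently, if \ETR\ holds in $V$, then $V[G]$ has no new order type and satisfies \ETR.
\end{theorem}

\begin{proof}
We may assume that $\Lambda$ has a name $\dot\Lambda$ that every condition forces to be a well-order of a class of ordinals. In $V$, let $T$ be the tree of sequences
$$\seq{p,(d_0,a_0),\ldots,(d_{n-1},a_{n-1})}$$
such that $\seq{p,d_0,\ldots,d_{n-1}}\in\Sigma$, each $a_i$ is a function from $d_i$ to $\Ord$, and whenever $r\in d_i$ and $r'\in d_{i+1}$, every common extension of $r$ and $r'$ forces $a_{i+1}(r')<_{\dot\Lambda}a_i(r)$.

This tree has no infinite branch. For if it had one, take $q$ as in (iii). A generic filter containing $q$ would contain some $r_n\in d_n$ for each $n$, and the ordinals $a_n(r_n)$ would descend in the value of $\dot\Lambda$. So there is a ranking $\pi$ of $T$, with longer sequences lower, into a class well-order $\Gamma$ of $V$.

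Suppose that some $p$ forces $\dot f$ to be an embedding of $\Gamma+1$ in $\dot\Lambda$. Say that a node of $T$ beginning with $p$ \emph{computes} $\gamma\in\Gamma+1$ if its last entry $(d,a)$ has $r\leq p$ and $r\forces\dot f(\gamma)=a(r)$ for all $r\in d$. The conditions deciding a given value of $\dot f$ are dense below $p$. By (ii), therefore, every $\gamma$ is computed by some node, and if $\delta<\gamma$, then every node computing $\gamma$ has an immediate extension in $T$ computing $\delta$. It follows that
$$\gamma\mapsto\min\set{\pi(t)\mid t\text{ computes }\gamma}$$
embeds $\Gamma+1$ in $\Gamma$, a contradiction. So $\Gamma+1$ does not embed in $\Lambda$. The last assertion follows by lemma~\ref{L.dichotomy}.
\end{proof}

\section{Class well-order comparability and Cohen forcing}

We show next that \ETR\ is necessary in the last part of theorem~\ref{T.proper}. The main step is a class analogue of H.~Friedman's theorem that arithmetical transfinite recursion is equivalent to the comparability of countable well-orders (see \cite[section~V.6]{Sim}). The counting-down relation in the second half of the proof is modeled on the double descent trees used there. The arithmetic proof itself is unavailable, since it depends on the $\Pi^1_1$-completeness of well-foundedness.

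\begin{theorem}\label{T.comparability}
Assume $\GBC^-$. The following are equivalent.
\begin{enumerate}
\item \ETR.
\item Every well-founded class relation has a continuous ranking.
\item The comparability principle.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(1)\to(2)\to(3)$ are theorem~\ref{T.HW}(2).

$(3)\to(2)$. We first show that a coded family $\seq{A_x\mid x\in\Ord}$ of nonempty class well-orders can be compared all at once. Let $\Omega$ be the sum of $\omega$ many copies of $\sum_xA_x$. Then $A_x+\Omega$ embeds in $\Omega$, uniformly in $x$, by shifting the copies. So the orders
$$B=\sum_{x\in\Ord}(A_x+\Omega)\qquad\text{and}\qquad B'=\sum_{x\in\Ord}\Omega$$
embed in each other by maps that preserve the index $x$. Neither is isomorphic to a proper initial segment of the other, and so by (3) there is an isomorphism $f:B\to B'$. An isomorphism of well-orders lies pointwise below any embedding between them. Hence neither $f$ nor $f^{-1}$ raises the index, and so $f$ preserves it. Thus $f$ provides, uniformly in $x$, an isomorphism of $A_x$ with the set or class of predecessors of some element $|x|\in\Omega$.

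Now let $\lhd$ be a well-founded relation, which we may take to be on $\Ord$. Fix a map $j\mapsto j^*$ on $\Ord$ taking each value unboundedly often. Let $A_x$ consist of the finite sequences $\seq{j_0,\ldots,j_{n-1}}$, including the empty one, with $x\rhd j_0^*\rhd\cdots\rhd j_{n-1}^*$. Give it the Kleene-Brouwer order, in which $s<t$ when $s$ properly extends $t$ or is smaller at the first difference. This is a well-order, and uniformly in $x$,
$$A_x\cong\Bigl(\sum_{j^*\lhd x}A_{j^*}\Bigr)+1.$$
Define $|x|$ as above. We claim:
\begin{enumerate}
\item[(a)] If $y\lhd x$, then $|y|<|x|$.
\item[(b)] If for every $y\lhd x$ there is $y'\lhd x'$ with $|y|\leq|y'|$, then $|x|\leq|x'|$.
\item[(c)] If $|x|<|x'|$, then $|x|\leq|y'|$ for some $y'\lhd x'$.
\end{enumerate}
Statement (a) is clear from the displayed sum. For (b), since each summand of $A_{x'}$ is repeated unboundedly often, we can assign to the summands of $A_x$, in increasing order, summands of $A_{x'}$ that are at least as long. The isomorphisms provided by $f$ then combine to embed $A_x$ in $A_{x'}$. For (c), take a counterexample with $|x|$ least. Every $y'\lhd x'$ has $|y'|<|x|$, and so by minimality $|y'|\leq|y|$ for some $y\lhd x$. Then (b) gives $|x'|\leq|x|$, a contradiction. By (a) and (c), the map $x\mapsto|x|$ is a continuous ranking of $\lhd$ into its range.

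$(2)\to(1)$. Let $\lhd$ be a well-founded relation on $\Ord$, with a ranking $x\mapsto\gamma_x$ into $\Gamma$. By lemma~\ref{L.kernel}, it suffices to find a kernel. Let $N(Y)=\set{x\mid\text{no $y\lhd x$ is in $Y$}}$, and consider the monotone operator
$$\Psi(Y)=N(N(Y))=\set{x\mid\forall u\lhd x\ \exists v\lhd u\ (v\in Y)}.$$
By induction on $\gamma_x$, any two fixed points of $\Psi$ agree. If $K$ is a fixed point, then so is $N(K)$, and hence $K=N(K)$ is a kernel. So we need only a fixed point of $\Psi$.

Let $\Theta$ be a well-order consisting of $\Gamma$ many copies of $\Ord$ followed by a last element $\infty$, and write $[\gamma,\xi]$ for the $\xi$th element of copy $\gamma$. We arrange that the elements of $\Theta$ are themselves ordinals, so that they carry both the order $<_\Theta$ and the usual order $<$. On pairs $(\theta,w)$, where $\theta\in\Theta$ and $w$ is a set of ordinals, put $(\theta',w')\sqsubset(\theta,w)$ when
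\begin{itemize}
\item $\theta'<_\Theta\theta$ and $w\of w'$, and
\item whenever $x\in w$ and $u\lhd x$ with $u\leq\theta'$, there is $v\lhd u$ in $w'$.
\end{itemize}
This relation is well-founded. Let $\rho$ be a continuous ranking of its disjoint union with $\Theta$. Then $\rho$ maps $\Theta$ isomorphically onto an initial segment of the target, which we identify with $\Theta$, and by induction $\rho(\theta,w)\leq_\Theta\theta$. Call $x$ \emph{small} if for every pair $(\theta,w)$ with $x\in w$, the rank $\rho(\theta,w)$ lies in a copy $\gamma\leq_\Gamma\gamma_x$. Let $K$ be the class of ordinals that are not small.

We claim first that $Y\of\Psi(Y)$ implies $Y\of K$. If $w\of Y$ and $\theta'<_\Theta\theta$, then by choosing the set many required witnesses from $Y$, we obtain $w'\of Y$ with $(\theta',w')\sqsubset(\theta,w)$. By induction on $\theta$, therefore, $\rho(\theta,w)=\theta$ for all $w\of Y$. In particular $\rho(\infty,\{x\})=\infty$ for $x\in Y$, and so $x$ is not small.

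We claim next that $K\of\Psi(K)$. Suppose that $x\notin\Psi(K)$, and fix $u\lhd x$ such that every $v\lhd u$ is small. For $\theta\in\Theta$, let the ordinal $o(\theta)$ be the order type under $<_\Theta$ of the set $\set{\theta'<u\mid\theta'<_\Theta\theta}$. We show by induction on $\theta$ that
$$\rho(\theta,w)\leq_\Theta[\gamma_x,o(\theta)]\qquad\text{whenever }x\in w.$$
Let $(\theta',w')\sqsubset(\theta,w)$. If $u\leq\theta'$, then $w'$ contains a small $v$ with $\gamma_v<_\Gamma\gamma_x$, and so $\rho(\theta',w')<_\Theta[\gamma_x,0]$. If $\theta'<u$, then $o(\theta')<o(\theta)$, and since $x\in w'$, the induction hypothesis gives $\rho(\theta',w')<_\Theta[\gamma_x,o(\theta)]$. The desired bound follows by continuity, and so $x$ is small.

By monotonicity, the second claim gives $\Psi(K)\of\Psi(\Psi(K))$, and then the first gives $\Psi(K)\of K$. So $K$ is a fixed point.
\end{proof}

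\begin{theorem}\label{T.Cohen}
Assume $\GBC^-$, and let $c\in2^\omega$ be a Cohen real over $V$. Then $V[c]$ has no new order type if and only if \ETR\ holds in $V$.
\end{theorem}

\begin{proof}
One direction is theorem~\ref{T.proper}. Suppose that $V[c]$ has no new order type. By theorem~\ref{T.comparability}, it suffices to compare two given class well-orders $A_0$ and $A_1$ in $V$. Let $\Lambda_c=\sum_{n\in\omega}A_{c(n)}$. Some initial segment $c\restrict n$ forces that a particular name is an isomorphism of this order with a particular ground-model order $\Gamma$. Let $c'$ be the result of flipping bit $n$ of $c$. Then $c'$ is generic, extends $c\restrict n$, and gives the same extension, and so $\Lambda_c\cong\Gamma\cong\Lambda_{c'}$ in $V[c]$. This isomorphism must fix the common initial segment formed by the first $n$ summands. It follows that $A_0$ and $A_1$ are isomorphic to initial segments of a single well-order. So in $V[c]$ there is an isomorphism $g$ from one of them, say $A_0$, onto an initial segment of the other.

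Let $q\of c$ force that $\dot g$ is such an isomorphism. Every extension of $q$ is an initial segment of a finite modification of $c$. This modification again generates $V[c]$, and by the uniqueness of such isomorphisms, it interprets $\dot g$ as $g$. Hence $g=\set{(a,b)\mid q\forces\dot g(\check a)=\check b}$ is a class of $V$.
\end{proof}

Theorems~\ref{T.proper} and~\ref{T.Cohen} prove statement~1 of the main theorem. For example, a model of $\mathrm{ZFC}+V{=}L$ with only its definable classes has no truth predicate and so fails \ETR. It therefore has incomparable class well-orders, and it gains a new order type when a Cohen real is added.

Question~7 of \cite{HW} also mentions a weak form of comparability, asking only for an embedding of one order in the other. We do not know whether this implies \ETR.

\section{Valuations of open class games}

Let us put open games into a normal form. A class $R\of\Ord^3$ defines a game whose positions are ordinals. At position $x$, the open player names an ordinal $u$, the closed player must reply with some $v$ such that $R(x,u,v)$, and play continues from $v$. The open player wins if the closed player is ever unable to reply. Every open class game reduces to one of these. Namely, code as ordinals the moves and the finite plays at which the open player is to move, and let $R(x,u,v)$ hold when $v$ extends $x$ by the move $u$ and a reply, and $v$ is not yet won for the open player. Ordinals not coding a move are read as a default move, and a dummy move is inserted if the closed player goes first.

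Fix $R$ for the rest of this section, and define the monotone operator
$$\Phi(Y)=\set{x\mid\exists u\,\forall v\,(R(x,u,v)\to v\in Y)}.$$
A \emph{valuation} is a well-founded linear preorder $H$ on a class of ordinals, such that for every $z$ in its field,
\begin{equation}\tag{$*$}
\set{x\mid x\preceq_Hz}=\Phi(\set{x\mid x\prec_Hz}).
\end{equation}
Thus a valuation is an initial part of the stage comparison order of the inductive definition $\Phi$, in the sense of \cite{Mos}. Being a valuation is a first-order property. We refer to the equivalence classes of $H$ as its \emph{levels}, and initial segments are understood to be unions of levels. The field $F$ of a valuation satisfies $F\of\Phi(F)$, and the valuation is \emph{complete} if $F=\Phi(F)$. An incomplete valuation can be extended by placing $\Phi(F)\setminus F$ on top as a new level.

\begin{lemma}\label{L.valuations}
Assume $\GBC^-$.
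\begin{enumerate}
\item Of any two valuations, one is an initial segment of the other. Every valuation is an initial segment of any complete valuation.
\item If there is a complete valuation, then the game is determined from every position.
\item If some coded family of classes includes every valuation having a last level, then there is a complete valuation.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Y$ be the class of $z$ in both fields such that the two valuations have the same initial segment ending with the level of $z$. This is a common initial segment. If it were proper in both, then by $(*)$ the next level of each would be $\Phi(Y)\setminus Y$, whose elements would then belong to $Y$. The same calculation shows that a complete valuation has no proper extension.

(2) From a position in the field, the open player can ensure that the next position is strictly lower, and so wins. From a position outside the field, the closed player can always reply so as to stay outside.

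(3) The union of those members of the family that are valuations is a class, and by (1) it is a valuation. If it were incomplete, then adding a level would give a member of the family not contained in the union.
\end{proof}

\begin{lemma}\label{L.descent}
Assume $\GBC^-$. Suppose that a pre-tame extension $V[G]$ has a class well-order $\Lambda$ such that $\ETR_\Lambda$ holds there and every valuation of $V$ has a ranking into $\Lambda$ there. Then $V$ has a complete valuation.
\end{lemma}

\begin{proof}
In $V[G]$, define $I_\lambda=\Phi(\bigcup_{\mu<\lambda}I_\mu)$ by recursion on $\lambda\in\Lambda$. Ordering the elements of these classes by their first appearance gives a valuation $H^*$. Let $H$ be a valuation of $V$ with some $x$ in its last level. It remains a valuation in $V[G]$, since the quantifiers in $(*)$ range over ordinals. If $\rho$ ranks $\prec_H$ into $\Lambda$, then $z\in I_{\rho(z)}$ for all $z$ in the field of $H$, by induction. So $H$ is the initial segment of $H^*$ ending with the level of $x$. Having fixed a name $\dot H^*$, we find a condition $p\in G$ forcing this, and then
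$$H=\set{(y,z)\mid p\forces \check y\preceq_{\dot H^*}\check z\preceq_{\dot H^*}\check x}.$$
The classes on the right form a coded family in $V$, indexed by the pairs $(p,x)$, and so lemma~\ref{L.valuations}(3) applies.
\end{proof}

We shall compare valuations with their set-sized counterparts. For an ordinal $\alpha$, define $\Phi_\alpha$ and the \emph{$\alpha$-valuations} as above, but with all variables restricted to $\alpha$. Lemma~\ref{L.valuations}(1) holds for these by the same proof. Moreover, there is always a complete $\alpha$-valuation $H^\alpha$, since the iteration of $\Phi_\alpha$ along the ordinals must close off.

Let $\kappa$ be an ordinal or $\Ord$, and let $H$ be any linear preorder on a subclass of $\kappa$. Say that $\beta<\kappa$ \emph{reflects $H$ in $\kappa$} if for all $x,u,z<\beta$ with $z$ in the field of $H$, each of the two formulas
$$\forall v\,(R(x,u,v)\to v\prec_Hz)\qquad\text{and}\qquad\exists u\,\forall v\,(R(x,u,v)\to v\prec_Hz)$$
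has the same truth value whether the quantifiers range over $\beta$ or over $\kappa$. For a valuation $H$, let $C_H$ be the class of ordinals reflecting $H$ in $\Ord$. These are the ordinals closed under the least-witness functions for the quantifiers displayed, and so $C_H$ is closed and unbounded. Writing $H\restrict\alpha$ for $H\cap(\alpha\times\alpha)$, we have directly from the definition:
\begin{enumerate}
\item[(R1)] If $\alpha\in C_H$, then $H\restrict\alpha$ is an $\alpha$-valuation, and hence an initial segment of $H^\alpha$.
\item[(R2)] If $\beta<\alpha$ and $\alpha\in C_H$, then $\beta\in C_H$ just in case $\beta$ reflects $H\restrict\alpha$ in $\alpha$.
\item[(R3)] If $\beta$ reflects a linear preorder in $\kappa$, then it reflects every initial segment of that preorder in $\kappa$.
\end{enumerate}

The next lemma says that without a complete valuation, no unbounded class is eventually contained in every $C_H$. It is analogous to Dekker's argument that deficiency sets are hypersimple \cite{Dek}.

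\begin{lemma}\label{L.escape}
Assume $\GBC^-$, and suppose that there is no complete valuation. Then for every unbounded class $C\of\Ord$, there is a valuation $H$ such that $C\setminus C_H$ is unbounded.
\end{lemma}

\begin{proof}
Suppose that $C$ is a counterexample. For each ordinal $x$, let
$$L_x=\set{(y,z)\mid y\preceq_{H^\alpha}z\preceq_{H^\alpha}x\text{ for all sufficiently large }\alpha\in C}.$$
Let $H$ be a valuation with $x$ in its last level. All sufficiently large $\alpha\in C$ belong to $C_H$, and for these, by (R1), the initial segment of $H^\alpha$ ending with the level of $x$ is $H\restrict\alpha$. So $L_x=H$. Lemma~\ref{L.valuations}(3) now gives a complete valuation, a contradiction.
\end{proof}

Finally, we define a relation whose descending sequences are attempts to build an ill-founded solution of $(*)$. A \emph{node} is a triple $(\beta,h,z)$, where $h$ is a $\beta$-valuation and $z$ is in its field. We call $\beta$ the \emph{height} of the node. Put $(\beta',h',z')\lhd(\beta,h,z)$ when
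$$\beta<\beta',\qquad h=h'\restrict\beta,\qquad\beta\text{ reflects $h'$ in $\beta'$},\qquad z'\prec_{h'}z.$$
This relation need not be well-founded, but we can locate its descending sequences. We use the standard observation that the well-founded part of an ill-founded stage comparison order exhausts the induction. Related arguments for classes appear in \cite{Sat15} and \cite{Hac}.

\begin{lemma}\label{L.key}
Assume $\GBC^-$. Let $\seq{(\beta_n,h_n,z_n)\mid n\in\omega}$ be $\lhd$-descending, and let $\alpha=\sup_n\beta_n$. If $H$ is a valuation and $\alpha\in C_H$, then $\beta_n\in C_H$ for every $n$.
\end{lemma}

\begin{proof}
Let $h=\bigcup_nh_n$, a linear preorder on some $F\of\alpha$. As in the elementary chain theorem, every $\beta_n$ reflects $h$ in $\alpha$. Indeed, an instance of the first reflected formula fails in $\alpha$ just in case it fails in some large $\beta_m$, and then an instance of the second holds in $\alpha$ just in case it holds in some large $\beta_m$. It follows that $h$ satisfies $(*)$ for $\Phi_\alpha$.

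The $z_n$ show that $h$ is ill-founded. Let $Y$ be its well-founded part, so that $F\setminus Y$ is nonempty and has no minimal element. The restriction of $h$ to $Y$ is an $\alpha$-valuation, and we claim that it is complete. If $x\in\Phi_\alpha(Y)$, then by monotonicity and $(*)$, we have $x\preceq_hz$ for every $z\in F\setminus Y$. So $x\in F$, and since $x$ cannot be a minimal element of $F\setminus Y$, it belongs to $Y$.

Thus $H^\alpha$ is an initial segment of $h$, and by (R1) so is $H\restrict\alpha$. By (R3), each $\beta_n$ reflects $H\restrict\alpha$ in $\alpha$, and so $\beta_n\in C_H$ by (R2).
\end{proof}

\section{Destruction of \ETR\ by class forcing}

For $J\of\Ord$, let $\lhd_J$ be the restriction of $\lhd$ to the nodes with height in $J$. We shall add a class $J$ generically, by initial segments, subject only to the requirement that $\lhd_J$ be well-founded. By genericity, $J$ will meet every ground-model $C_H$ unboundedly often, and this will give $\lhd_J$ a very large rank. Meanwhile, lemma~\ref{L.escape} allows us to meet any set many given dense classes while avoiding one suitably chosen $C_H$, and lemma~\ref{L.key} then carries us through the limit stages. The construction resembles the usual forcing to add a nonreflecting stationary set, except that the club to be avoided depends on the dense classes.

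\begin{theorem}\label{T.destroy}
Assume $\GBC^-$, and suppose that some game $R$ has no complete valuation, as is the case when open class determinacy fails. Then there is a ${<}\Ord$-distributive class forcing notion $\Q$, such that every extension by $\Q$ has a class well-order $\Lambda$ for which $\ETR_\Lambda$ fails. If \ETR\ holds in $V$, then $\Lambda$ is longer than all class well-orders of $V$.
\end{theorem}

\begin{proof}
For a binary sequence $p$ of ordinal length $|p|$, let $J_p=\set{\beta<|p|\mid p(\beta)=1}$. Let $\Q$ consist of those $p$ for which $\lhd_{J_p}$ is well-founded, ordered by extension. Heights increase strictly along a $\lhd$-descending sequence. So a condition remains a condition when we append any number of zeros, or zeros followed by a single one.

Let us prove that $\Q$ is ${<}\Ord$-distributive. Fix $p\in\Q$ and a coded sequence $\seq{D_\xi\mid\xi<\lambda}$ of open dense classes. For $q\in\Q$, $\xi<\lambda$ and $\delta\geq|q|$, pad $q$ with zeros to length $\delta$, and let $e(q,\xi,\delta)$ be the first extension of the result that lies in $D_\xi$. Let $C$ be the class of limit ordinals $\beta$ such that $|e(q,\xi,\delta)|<\beta$ whenever $q$ is among the first $\beta$ sets, $\xi<\lambda$ and $|q|\leq\delta<\beta$. This class is unbounded. By lemma~\ref{L.escape}, fix a valuation $H$ such that $C\setminus C_H$ is unbounded.

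We build a descending sequence of conditions $\seq{p_\xi\mid\xi\leq\lambda}$, starting with $p_0=p$, such that $J_{p_\xi}\setminus J_p$ is always disjoint from $C_H$. Given $p_\xi$, let $\beta\in C\setminus C_H$ be least such that $p_\xi$ is among the first $\beta$ sets and $C_H$ meets the interval $[|p_\xi|,\beta)$. Since $C_H$ is closed and $\beta\notin C_H$, the set $C_H\cap\beta$ has a largest element $\eta$. Let
$$p_{\xi+1}=e(p_\xi,\xi,\eta+1)\in D_\xi.$$
The new ones of $p_{\xi+1}$ occur strictly between $\eta$ and $\beta$, and hence outside $C_H$. Note also that $|p_\xi|\leq\eta<|p_{\xi+1}|$.

At a limit $\xi$, let $p_\xi$ be the union of the earlier conditions. Its length $\alpha$ is a limit of elements of $C_H$, and so $\alpha\in C_H$. Suppose that there were a $\lhd$-descending sequence with heights $\beta_n\in J_{p_\xi}$. The earlier sequences are conditions, and so the $\beta_n$ must be cofinal in $\alpha$. By lemma~\ref{L.key}, they all belong to $C_H$. But for large $n$ we have $\beta_n\in J_{p_\xi}\setminus J_p$, which is disjoint from $C_H$. So $p_\xi$ is a condition. In the end, $p_\lambda$ extends $p$ and lies in every $D_\xi$, as required.

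Now let $G\of\Q$ be $V$-generic, and let $J=\bigcup_{p\in G}J_p$. The relation $\lhd_J$ is well-founded in $V[G]$, because a descending sequence would be a set of $V$, with all its heights in $J_p$ for a single $p\in G$. By theorem~\ref{T.HW}(1) applied in $V[G]$, there is a ranking $\pi$ of $\lhd_J$ into a class well-order $\Lambda$.

We claim that every valuation $H$ of $V$ has a ranking into $\Lambda$. By density, $J\cap C_H$ is unbounded. For $z$ in the field of $H$, we may therefore define
$$\rho(z)=\min\set{\pi(\beta,H\restrict\beta,z)\mid \beta\in J\cap C_H\text{ and }\beta>z},$$
these triples being nodes by (R1). Suppose that $z'\prec_Hz$. Let $\beta$ attain the minimum for $z$, and take $\beta'\in J\cap C_H$ above $\beta$ and $z'$. By (R2),
$$(\beta',H\restrict\beta',z')\lhd_J(\beta,H\restrict\beta,z),$$
and so $\rho(z')<_\Lambda\rho(z)$. This proves the claim.

Since $V$ has no complete valuation, lemma~\ref{L.descent} shows that $\ETR_\Lambda$ fails in $V[G]$. The last assertion follows by lemma~\ref{L.dichotomy}.
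\end{proof}

This proves statement~2 of the main theorem. Its hypothesis can be realized: from a well-founded model of $\mathrm{ZF}^-$ with an inaccessible cardinal, Hachtman \cite{Hac} obtains a countable transitive model of \GBC\ in which clopen class determinacy, and hence \ETR, holds, while open class determinacy fails.

\begin{corollary}
If there is a well-founded model of $\mathrm{ZF}^-$ with an inaccessible cardinal, then some countable transitive model of $\GBC+\ETR$ has a class forcing extension with the same sets, which satisfies $\GBC+\neg\ETR$ and has a class well-order longer than all those of the ground model.
\end{corollary}

We can now prove statement~3 of the main theorem, with two further equivalents.

\begin{theorem}\label{T.equivalence}
Assume $\GBC^-$. The following are equivalent.
\begin{enumerate}
\item Open class determinacy holds.
\item No pre-tame forcing extension has a new order type.
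\item \ETR\ holds in every pre-tame forcing extension.
\item \ETR\ holds in every extension by ${<}\Ord$-distributive forcing.
\item Every game $R\of\Ord^3$ has a complete valuation.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(1)\to(2)$ is the Hamkins-Woodin result, theorem~\ref{T.HW}(5). If (2) holds, then \ETR\ holds in $V$ by theorem~\ref{T.Cohen}, and so (3) follows by lemma~\ref{L.dichotomy}. The implication $(3)\to(4)$ is immediate, $(4)\to(5)$ is theorem~\ref{T.destroy}, and $(5)\to(1)$ is lemma~\ref{L.valuations}(2).
\end{proof}

Statement (5) is a least fixed point principle of the kind studied by Sato \cite{Sat15,Sat20}, and no priority is claimed for its equivalence with (1). It remains to prove statement~4 of the main theorem, which shows that questions~\ref{Q.ETR} and~\ref{Q.types} are equivalent over \ETR\ for each individual forcing extension.

\begin{theorem}
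Assume $\GBC^-$. A pre-tame extension $V[G]$ satisfies \ETR\ if and only if $V$ satisfies \ETR\ and $V[G]$ has no new order type.
\end{theorem}

\begin{proof}
The reverse implication follows from lemma~\ref{L.dichotomy}. Suppose that $V[G]$ satisfies \ETR. Then so does $V$, by corollary~\ref{C.down}. If some $\Lambda$ in $V[G]$ has a new order type, then by lemma~\ref{L.dichotomy} every class well-order of $V$ embeds in $\Lambda$. By theorem~\ref{T.HW}(1), every valuation in $V$, for any game, therefore has a ranking into $\Lambda$. By lemma~\ref{L.descent}, every game in $V$ has a complete valuation, and so open class determinacy holds in $V$. But then $V[G]$ has no new order type, by theorem~\ref{T.HW}(5), a contradiction.
\end{proof}

\end{document}
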